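\documentclass{amsart}
\usepackage{amssymb, stmaryrd}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ins}{\mathsf{i}}
\newcommand{\hi}{\hat{\iota}}
\newcommand{\hU}{\hat{\Upsilon}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\cbrack}[2]{\llbracket #1, #2 \rrbracket}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
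\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Cartan calculus and Courant cochains in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We canonically identify the complex of functions on an arbitrary $\N Q$-manifold with a complex of multilinear maps whose differential is given by a Cartan formula. For a symplectic $\N Q$-manifold of degree $n$, we determine exactly when the arguments can be confined to the functions of degree $n-1$, so that the formula is the classical one. The case $n=2$ is a theorem of Cueca and Mehta. When there are at least four coordinates in each degree from $1$ to $n-1$, we reduce the definition of a cochain to three conditions and deduce a \v{S}evera-Roytenberg correspondence in degree $n$.
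\end{abstract}

\maketitle

\section{Introduction}

By a theorem of \v{S}evera \cite{severa} and Roytenberg \cite{roy:graded}, a Courant algebroid is the same thing as a symplectic $\N Q$-manifold of degree $2$. Symplectic $\N Q$-manifolds of higher degree $n$ occur as targets of AKSZ sigma models \cite{aksz} and in exceptional generalized geometry \cite{arv}. Their functions of degree $n-1$ are the sections of a vector bundle $E$, which carries an anchor, a Leibniz bracket, and a pairing with values in a second vector bundle \cite{ik, ks:algebroids}. The basic example is $E=TM\oplus\bigwedge^{n-1}T^*M$. The functions of all degrees form the \emph{standard complex}, and one would like to describe it in terms of these operations, without choosing coordinates, splittings or connections.

For $n=2$ this has been done. Keller and Waldmann \cite{kw} and Roytenberg \cite{roy:dorfman} introduced algebras of multilinear maps whose failure to be skew-symmetric is controlled by symbols. Cueca and Mehta \cite[Theorems 2.5 and 2.18]{cm} proved that, if $E$ has positive rank, then iterated Poisson brackets identify the standard complex with the Keller-Waldmann algebra, and that the differential becomes the one given by Cartan's formula.

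The closest work in higher degree is due to Hayami \cite{hayami}, who constructed a Keller-Waldmann Poisson algebra for each $n$. His cochains take their arguments in a graded module of generators, which in the smooth case comes from a choice of splitting, and the differential is defined as the bracket with a Hamiltonian. In a different direction, Grabowski, Khudaverdyan and Poncin \cite{gkp} and Kotov and Strobl \cite{ks:leibniz} showed that the Cartan formula and the shuffle product make the Loday complex of a Leibniz algebroid or algebra into a differential graded algebra. That algebra is in general much larger than the standard complex.

In this paper we extend the Cueca-Mehta theorem to all degrees, and to $\N Q$-manifolds without a symplectic form. In Section \ref{sec:cartan} we allow contractions of every negative degree as arguments. This gives a description of the standard complex (Theorem \ref{thm:iso}) and a Cartan formula (Theorem \ref{thm:cartan}) for every $\N Q$-manifold, with no hypotheses. The use of an enveloping algebra is taken from Roytenberg \cite{roy:dorfman}, and the proof is a version with parameters of the realization theorem of Guillemin-Sternberg \cite{gs} and Blattner \cite{blattner}.

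Our main result, Theorem \ref{thm:main}, concerns cochains whose arguments are sections of $E$ alone. We define such cochains by means of a tower of symbols, and prove that they form the standard complex, with the classical Cartan differential, \emph{if and only if} every Darboux coordinate of degree less than $n$ divides a nonzero monomial of degree $n-1$. For $n=2$ this is the positive rank hypothesis of \cite{cm}, and for $TM\oplus\bigwedge^{n-1}T^*M$ it says that $\dim M\geq n-1$. There is a similar criterion without a symplectic form. Either condition can be arranged without changing the cohomology.

Keller and Waldmann need only one symbol, and in Section \ref{sec:first} we ask whether the same is true for $n\geq 3$. The answer is no, because there is always an extra cochain $\tau$ of degree $n$. However, if there are at least four coordinates in each degree from $1$ to $n-1$, then the cochains with one symbol form exactly the standard complex with $\tau$ freely adjoined (Theorem \ref{thm:first}). The number four cannot be lowered for $n=3$; for $n>3$ we do not classify the smaller ranks for which this holds. As an application, we show that in this range symplectic homological vector fields correspond to brackets on $\Gamma(E)$ satisfying Courant-type axioms (Theorem \ref{thm:sr}). Hayami's correspondence \cite{hayami} uses operations on the functions of all degrees below $n$.

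Finally, in Section \ref{sec:classes} we return to degree $2$ and observe that the secondary characteristic classes defined in \cite{cm} vanish for every Courant algebroid.

\section{Cochains and the Cartan formula}\label{sec:cartan}

\subsection{Contraction algebras}

Let $\cM$ be an $\N$-manifold over a connected manifold $M$, with $r_j$ local coordinates of degree $j$ and finitely many in all; see \cite{cs, roy:graded}. Let $\cO=\bigoplus_{k\ge0}\cO^k$ be its algebra of global functions. Each $\cO^k$ is the space of sections of a vector bundle over $M$. For $x\in M$, let $\fm_x\subseteq C^\infty(M)$ be the ideal of $x$, and put $I_x=\fm_x\oplus\cO^{>0}$. The fiber $\cO_x=\cO/\fm_x\cO$ is the free graded commutative algebra on the coordinates of positive degree.

A vector field $X$ of degree $-j<0$ is $C^\infty(M)$-linear, so it acts on each $\cO_x$. Its \emph{value} at $x$ is the functional $\psi\mapsto (X\psi)(x)$ on $\cO^j$. These values form a vector bundle $V_j\to M$ of rank $r_j$, framed by the $\partial/\partial z$ with $|z|=j$. We write $\overline X\in\Gamma(V_j)$ for the section defined by $X$.

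Suppose that $\cM$ is symplectic of degree $n\geq1$. We put $\iota_a=\{a,\cdot\}$, with signs such that $\{a,b\}=-(-1)^{(|a|-n)(|b|-n)}\{b,a\}$ and $[\iota_a,\iota_b]=\iota_{\{a,b\}}$. By the graded Darboux theorem, there are local coordinates and an involution $z\mapsto z^*$ of the set of coordinates such that $|z^*|=n-|z|$ and $\iota_{z^*}=\pm\partial/\partial z$. (The case $z^*=z$ occurs only if $|z|=n/2$ is odd.) In particular, $r_j=r_{n-j}$.

\begin{definition}
A \emph{contraction algebra} on $\cM$ is a real graded Lie algebra $\fg=\bigoplus_{j\geq1}\fg_j$, with $\fg_j$ placed in degree $-j$, together with a homomorphism $a\mapsto\iota_a$ to the vector fields on $\cM$, such that $a\mapsto\overline{\iota_a}(x)$ maps $\fg_j$ onto $(V_j)_x$ for all $j$ and $x$. We say that the elements of $\fg_j$ have \emph{weight} $j$.
\end{definition}

\begin{example}\label{ex:two}
On any $\cM$, the vector fields of negative degree form a contraction algebra. If $\cM$ is symplectic of degree $n$, then so do the spaces $\fg_j=\cO^{n-j}$, with the Poisson bracket.
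\end{example}

\begin{definition}
A \emph{$k$-cochain} on a contraction algebra $\fg$ assigns, $\R$-multilinearly, a function $\omega(a_1,\dots,a_p)\in C^\infty(M)$ to each tuple of homogeneous elements of total weight $k$, in such a way that
\begin{enumerate}[(C1)]
\item $\omega(\dots,a,b,\dots)-(-1)^{ij}\omega(\dots,b,a,\dots)=\omega(\dots,[b,a],\dots)$ for $a\in\fg_i$, $b\in\fg_j$;
\item $\omega(a_1,\dots,a_p)(x)=0$ whenever $\overline{\iota_{a_p}}(x)=0$.
\end{enumerate}
\end{definition}

Let $C^k(\fg)$ be the space of $k$-cochains, with $C^0(\fg)=C^\infty(M)$. The shuffle product of $\omega\in C^k(\fg)$ with another cochain $\eta$ is
\[
(\omega\smile\eta)(a_1,\dots,a_p)=\sum_S\varepsilon(S)\,\omega(a_S)\,\eta(a_{S^c}).
\]
Here $a_S$ runs over the subtuples of total weight $k$, and $\varepsilon(S)$ is the Koszul sign incurred by moving $a_S$ to the front.

\begin{thm}\label{thm:iso}
For every contraction algebra $\fg$ on $\cM$, the formula
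\[
\Upsilon(\psi)(a_1,\dots,a_p)=\iota_{a_p}\cdots\iota_{a_1}\psi
\]
defines an isomorphism of graded algebras $\Upsilon:\cO\to C^\bullet(\fg)$.
\end{thm}

\begin{proof}
Clearly $\Upsilon(\psi)$ satisfies (C1) and (C2), and the Leibniz rule gives $\Upsilon(\psi\psi')=\Upsilon(\psi)\smile\Upsilon(\psi')$. It remains to prove bijectivity in degree $k>0$.

Let $U$ be the universal enveloping algebra of $\fg$, and let $\fk_x=\{a\in\fg:\overline{\iota_a}(x)=0\}$. By (C1), a $k$-cochain defines a linear map $a_p\cdots a_1\mapsto\omega(a_1,\dots,a_p)$ on the weight $k$ part $U_k$. By (C2), its value at $x$ is a functional on $P_x=(U/\fk_xU)_k$. We claim that the map $\cO^k_x\to P_x^*$ induced by $\Upsilon$ is bijective.

Choose an ordered homogeneous basis of $\fg$ that begins with a basis of $\fk_x$. The remaining basis has $r_j$ elements of weight $j$. By the Poincar\'e-Birkhoff-Witt theorem, $P_x$ is spanned by the ordered monomials in these remaining elements in which no odd element is repeated. Hence $\dim P_x\leq\dim\cO_x^k$.

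Next, let $0\neq\psi\in\cO_x^k$, and let $\psi_l$ be its nonzero component of least polynomial degree $l$. Choose a coordinate $z$ with $\partial\psi_l/\partial z\neq0$, and choose $a$ such that $\iota_a$ has value $\partial/\partial z$ at $x$. The component of $\iota_a\psi$ of polynomial degree $l-1$ is $\partial\psi_l/\partial z$, so $\iota_a\psi\neq0$. Repeating this, we find an element of $U_k$ that takes $\psi$ to a nonzero constant. So the map is injective, and the claim follows.

Thus $\Upsilon$ is injective, and a cochain $\omega$ determines an element $\psi_x\in\cO^k_x$ for every $x$. To see that $\psi_x$ is smooth near $x_0$, choose $u_1,\dots,u_s\in U_k$ representing a basis of $P_{x_0}$. They define a bundle map $\cO^k\to C^\infty(M)^s$, which is invertible at $x_0$ and hence nearby. It takes $\psi_x$ to $(\omega(u_i)(x))_i$, which is smooth in $x$. So the $\psi_x$ define $\psi\in\cO^k$ with $\Upsilon(\psi)=\omega$.
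\end{proof}

\subsection{Cartan calculus}

Let $Q$ be a homological vector field of degree $1$ on $\cM$, and put $\lie_a=[\iota_a,Q]$. For $e\in\fg_1$, let $\rho(e)$ be the restriction of $\lie_e$ to $C^\infty(M)$. Suppose that we have maps $\partial:\fg_j\to\fg_{j-1}$ for $j\geq2$, and $\cbrack{\cdot}{\cdot}:\fg_1\times\fg_j\to\fg_j$ for $j\geq 1$, such that
\begin{equation}\label{eqn:relations}
\lie_a=\iota_{\partial a},\qquad[\lie_e,\iota_b]=\iota_{\cbrack{e}{b}}.
\end{equation}
Such maps exist in both cases of Example \ref{ex:two}. For vector fields, $\partial a=[a,Q]$ and $\cbrack eb=[[e,Q],b]$. In the symplectic case we assume that $Q$ preserves the symplectic form, so that $Q=\{\theta,\cdot\}$ with $\theta\in\cO^{n+1}$ and $\{\theta,\theta\}=0$ \cite[Lemma 2.2]{roy:graded}. Then $\partial a=\{a,\theta\}$ and $\cbrack eb=\{\{e,\theta\},b\}$.

\begin{thm}\label{thm:cartan}
The differential $d=\Upsilon Q\Upsilon^{-1}$ on $C^\bullet(\fg)$ is given by
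\begin{align*}
(d\omega)(a_0,\dots,a_p)={}&\sum_{a_i\in\fg_1}(-1)^{s_i}\rho(a_i)\,\omega(a_0,\dots,\widehat a_i,\dots,a_p)\\
&-\sum_{a_i\in\fg_1}\sum_{l>i}(-1)^{s_i}\omega(a_0,\dots,\widehat a_i,\dots,\cbrack{a_i}{a_l},\dots,a_p)\\
&+\sum_{a_i\notin\fg_1}(-1)^{s_i}\omega(a_0,\dots,\partial a_i,\dots,a_p),
\end{align*}
where $s_i$ is the total weight of $a_0,\dots,a_{i-1}$, and $\cbrack{a_i}{a_l}$ takes the place of $a_l$.
\end{thm}

\begin{proof}
Let $\omega=\Upsilon(\psi)$. For $a\in\fg_j$ we have $\iota_aQ=\lie_a+(-1)^jQ\iota_a$. Since $\iota_{a_p}\cdots\iota_{a_0}\psi$ has degree $-1$ and therefore vanishes, moving $Q$ to the left gives
\[
\iota_{a_p}\cdots\iota_{a_0}Q\psi=\sum_i(-1)^{s_i}\iota_{a_p}\cdots\iota_{a_{i+1}}\lie_{a_i}\iota_{a_{i-1}}\cdots\iota_{a_0}\psi.
\]
If $a_i$ has weight at least $2$, replace $\lie_{a_i}$ by $\iota_{\partial a_i}$. Otherwise use \eqref{eqn:relations} to move $\lie_{a_i}$ to the far left, where it acts as $\rho(a_i)$.
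\end{proof}

\section{Cochains on a single vector bundle}\label{sec:single}

We now confine the arguments to weight one. We treat two settings together.
\begin{enumerate}
\item[(V)] $\cM$ is any $\N$-manifold, and $\cE$ is the space of vector fields of degree $-1$.
\item[(H)] $\cM$ is symplectic of degree $n\geq1$, and $\cE=\cO^{n-1}$.
\end{enumerate}
In both, $\cE=\Gamma(E)$ for a vector bundle $E\to M$. A homological vector field $Q$, symplectic in case (H), gives an anchor $\rho$ and a bracket $\cbrack{\cdot}{\cdot}$ on $\cE$ as above.

For a multilinear map $\omega$ on $\cE$, let $\ins_e\omega=\omega(e,\cdot,\dots,\cdot)$. We regard $\ins_e$ as an odd operator. For a tuple $u=(u_1,\dots,u_j)$ in $\cE$, we form the graded commutators
\[
\ins_{[u]}=[\ins_{u_j},\dots[\ins_{u_2},\ins_{u_1}]\cdots],\qquad\iota_{[u]}=[\iota_{u_j},\dots[\iota_{u_2},\iota_{u_1}]\cdots].
\]

\begin{definition}\label{dfn:symbols}
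Let $\omega:\cE^k\to C^\infty(M)$ be $\R$-multilinear. A \emph{$j$th symbol} of $\omega$ is a map $\sigma_j:\cE^{k-j}\to\Gamma(V_j^*)$ such that
\[
\ins_{[u]}\,\ins_{e_{k-j}}\cdots\ins_{e_1}\omega=\sigma_j(e_1,\dots,e_{k-j})\big(\overline{\iota_{[u]}}\big)
\]
for all $e_i\in\cE$ and $u\in\cE^j$. We call $\omega$ a \emph{$k$-cochain on $E$}, and write $\omega\in C^k(E)$, if it has a $j$th symbol for each $1\leq j\leq k$.
\end{definition}

Thus $\sigma_1$ describes the last entry of $\omega$, and $\sigma_2$ describes the symmetrization in the last two entries. In case (H), $\iota_{[u]}$ is the Hamiltonian vector field of an iterated Poisson bracket of the $u_i$. It vanishes for $j>n$, and $V_n^*$ is identified with $TM$.

\begin{definition}
In case (V), $\cM$ is \emph{full} if $\cO^{j-1}\neq0$ for every $j\geq1$ with $r_j\neq0$. In case (H), $\cM$ is \emph{full} if, for every Darboux coordinate $z$ with $|z|<n$, there is a monomial $m$ in the coordinates of positive degree (possibly $m=1$) such that $zm$ is nonzero and has degree $n-1$.
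\end{definition}

In both cases, fullness depends only on the numbers $r_j$ and $n$.

\begin{thm}\label{thm:main}
In either setting, let $\Upsilon:\cO\to C^\bullet(E)$ be given by
\[
\Upsilon(\psi)(e_1,\dots,e_k)=\iota_{e_k}\cdots\iota_{e_1}\psi.
\]
The following are equivalent:
\begin{enumerate}[(a)]
\item $\cM$ is full;
\item $\Upsilon$ is injective;
\item $\Upsilon$ is an isomorphism of graded algebras, for the shuffle product on $C^\bullet(E)$.
\end{enumerate}
When they hold, $Q$ corresponds to the differential
\begin{equation}\label{eqn:classical}
\begin{split}
(d\omega)(e_0,\dots,e_k)={}&\sum_i(-1)^i\rho(e_i)\,\omega(e_0,\dots,\widehat e_i,\dots,e_k)\\
&-\sum_{i<l}(-1)^i\omega(e_0,\dots,\widehat e_i,\dots,\cbrack{e_i}{e_l},\dots,e_k).
\end{split}
\end{equation}
\end{thm}

\begin{proof}
We have $\ins_e\Upsilon=\Upsilon\iota_e$. So $\Upsilon(\psi)$ is a cochain, with $\sigma_j(e_1,\dots,e_{k-j})$ given by evaluation on $\iota_{e_{k-j}}\cdots\iota_{e_1}\psi\in\cO^j$. Formula \eqref{eqn:classical} is the calculation of Theorem \ref{thm:cartan} with all arguments of weight one. Obviously (c) implies (b).

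Suppose that (a) fails. We find a coordinate $y$ of positive degree that is annihilated by every $\iota_e$. In case (V), take $y$ of degree $j$, where $\cO^{j-1}=0$. In case (H), take $y=z^*$, where $z$ violates the condition. Then either $|z|>0$ and no function of degree $n-1$ involves $z$, or $|z|=0$ and $\cE=0$. In all cases $\Upsilon(\chi y)=0$ for a bump function $\chi$, so (b) fails.

Now assume (a). Let $\ff$ be the free graded Lie algebra on $\cE$, placed in weight one. We claim that $\ff$ is a contraction algebra. Multiplying by bump functions, we may work in a chart.

In case (V), we show by induction on $|y|\geq1$ that $\partial/\partial y$ lies in the image of $\ff$. Choose a nonzero monomial $m=w_1\cdots w_l$ of degree $|y|-1$ in the coordinates of positive degree. Then $m\,\partial/\partial y\in\cE$, and each $\partial/\partial w_i$ lies in the image by induction. Bracketing with them successively gives a nonzero multiple of $\partial/\partial y$.

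In case (H), we show by descending induction on $|z|<n$ that $z$ lies in the image of $\ff\to\cO^{<n}$. Choose $m=w_1\cdots w_l$ with $0\neq zm\in\cE$. Since $|z|<|w_i^*|<n$, each $w_i^*$ lies in the image, and $\iota_{w_1^*}\cdots\iota_{w_l^*}(zm)$ is a nonzero multiple of $z$. This proves the claim.

The enveloping algebra of $\ff$ is the tensor algebra of $\cE$, and $\ff$ is spanned by the nested brackets of elements of $\cE$. Therefore every multilinear map on $\cE^k$ extends uniquely to $\ff$ so as to satisfy (C1), and the extension satisfies (C2) if the symbols exist. So $\Upsilon(\cO^k)\subseteq C^k(E)\subseteq C^k(\ff)$, and Theorem \ref{thm:iso} gives (c).
\end{proof}

The claim in this proof, that the weight one elements generate all negative degree directions, is the analogue of the bracket-generating condition in Tanaka's theory \cite{tanaka}.

\begin{remark}
In case (H) with $n=2$, $\cM$ is full if and only if $E\neq0$ or $M$ is a point. A Keller-Waldmann cochain \cite[Definition 2.1]{cm} has a first and a second symbol by definition. It is annihilated by every $[\ins_{u_3},[\ins_{u_2},\ins_{u_1}]]$, because its symbol is the same in all positions, so it lies in $C^\bullet(E)$. Conversely, $\Upsilon(\psi)$ is a Keller-Waldmann cochain by the Jacobi identity. Theorem \ref{thm:main} therefore contains \cite[Theorems 2.5 and 2.18]{cm}. Unlike the proof given there, ours does not need to know that the cochains are generated in low degrees.
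\end{remark}

\begin{example}\label{ex:full}
If there are coordinates $\xi$ and $y$ of degrees $1$ and $2$, then $\cM$ is full, except in case (H) with $n=3$ and $r_1=1$. Indeed, one can take $m=y^s$ or $m=\xi y^s$, unless $z=\xi$ and $n$ is odd. In that case take for $m$ a coordinate of degree $n-2$ other than $\xi$.

For a vector bundle $A\neq0$ and $n\geq3$, the symplectic manifold $T^*[n]A[1]$ has $E=A\oplus\bigwedge^{n-1}A^*$. It is full if and only if $A$ has rank at least $n-1$.
\end{example}

\begin{remark}\label{rmk:stable}
Fullness can be achieved without changing the cohomology. In case (V), adjoin coordinates $v$ and $w=Qv$ of degrees $1$ and $2$. In case (H) with $n\geq3$, adjoin for each $1\leq i\leq n-2$ four sets of Darboux coordinates $v,w,w^*,v^*$ with $|v|=i$ and $|w|=i+1$, and add $\sum wv^*$ to $\theta$. Then $Qv=\pm w$ and $Qw^*=\pm v^*$. In both cases we have tensored $\cO$ with the free graded commutative algebra on an acyclic complex. In the second case we even obtain $r_i\geq4$ for $1\leq i\leq n-1$, so the results of the next section apply to the cohomology of every symplectic $\N Q$-manifold of degree $n\geq 3$.
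\end{remark}

\section{How many symbols are needed}\label{sec:first}

Throughout this section we are in case (H), with $n\geq3$, and $\cM$ is full with $r_1>0$. Write $\cO^{n-2}=\Gamma(N)$. The Poisson bracket on $\cO^{<n}$ is $C^\infty(M)$-bilinear, so it gives a symmetric pairing $\pair{\cdot}{\cdot}:E\otimes E\to N$. Let $E_0\subseteq E$ be the subbundle spanned by products of functions of positive degree.

\subsection{The Keller-Waldmann conditions}

\begin{definition}
Let $K^k(E)$ be the space of $\R$-multilinear maps $\omega:\cE^k\to C^\infty(M)$ such that
\begin{enumerate}[(K1)]
\item $\omega$ is $C^\infty(M)$-linear in $e_k$, and vanishes for $e_k\in\Gamma(E_0)$;
\item for each $i<k$, there is a multilinear map $\sigma^{(i)}$ with
\[
\omega(\dots,e_i,e_{i+1},\dots)+\omega(\dots,e_{i+1},e_i,\dots)=\sigma^{(i)}(\dots,\pair{e_i}{e_{i+1}},\dots).
\]
\end{enumerate}
\end{definition}

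Condition (K1) says that $\omega(e_1,\dots,e_k)(x)=0$ whenever $e_k\in I_x^2$. An example is the $n$-linear form
\[
\tau(e_1,\dots,e_n)=\{e_n,\dots\{e_2,e_1\}\cdots\}.
\]
To account for it, we adjoin a coordinate $t$ of degree $n$, that is, we pass to the contactization $\cM\times\R[n]$ (compare \cite{mehta}). For $a\in\cO$, define a derivation of $\cO[t]$ by
\[
\hi_a\psi=\{a,\psi\}\quad(\psi\in\cO),\qquad\hi_at=(n-|a|)\,a.
\]
Since $n-|\{a,b\}|=(n-|a|)+(n-|b|)$, we have $[\hi_a,\hi_b]=\hi_{\{a,b\}}$. For $|a|<n$, the vector field $\hi_a$ vanishes at $x$ if and only if $a\in I_x^2$.

\begin{prop}\label{prop:tau}
The formula $\hU(\Psi)(e_1,\dots,e_k)=\hi_{e_k}\cdots\hi_{e_1}\Psi$ defines an injective map $\hU:\cO[t]\to K^\bullet(E)$. It extends $\Upsilon$, sends $t$ to $\tau$, takes products to shuffle products, and takes $\hi_\theta$ to the differential \eqref{eqn:classical}. Moreover, $\hU(\Psi)$ has an $n$th symbol if and only if $\Psi\in\cO$. In particular, $\tau\notin C^n(E)$ and $d\tau=-\Upsilon(\theta)$.
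\end{prop}

\begin{proof}
By the proof of Theorem \ref{thm:main}, the image of $\ff$ contains, near any point, every Darboux coordinate of degree less than $n$. So it also contains $1=\pm\{\xi^*,\xi\}$, where $|\xi|=1$. As $\hi_1=n\,\partial/\partial t$, it follows that $\ff$ is a contraction algebra on $\cM\times\R[n]$. Theorem \ref{thm:iso} and the calculation of Theorem \ref{thm:cartan} now give the first two assertions. (Conditions (K1) and (K2) are special cases of (C2) and (C1).)

If $\Psi\in\cO$, then all symbols exist. If $\Psi$ has degree $k<n$, then $\Psi\in\cO$ and there is nothing to prove. So suppose that $k\geq n$ and that $\hU(\Psi)$ has an $n$th symbol. Apply Definition \ref{dfn:symbols} to an element of $\ff_n$ whose image is $1$ near $x$. Since $\iota_1=0$ and $\hi_1$ is central, we obtain $\hU(\partial\Psi/\partial t)(e_1,\dots,e_{k-n})(x)=0$. Hence $\partial\Psi/\partial t=0$.
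\end{proof}

\begin{thm}\label{thm:first}
Suppose that $r_i\geq4$ for $1\leq i\leq n-1$. Then $\hU:\cO[t]\to K^\bullet(E)$ is an isomorphism. Consequently, the standard complex consists of the multilinear maps that satisfy (K1) and (K2) and, in degrees $k\geq n$, have an $n$th symbol.
\end{thm}

The last condition takes the place of the requirement, for $n=2$, that the symbol be a vector field. Note that the hypothesis implies fullness, by Example \ref{ex:full}.

Let $\fq$ be the quotient of $\ff$ by the ideal generated by the kernel of the pairing $\ff_2=S^2_\R\cE\to\cO^{n-2}$. Lie superalgebras with such quadratic relations are familiar from tensor hierarchies \cite{palmkvist}. Let $\pi:\fq\to\cO^{<n}$ be the natural homomorphism. It is injective in weights $1$ and $2$, where we omit it from the notation.

\begin{lemma}\label{lemma:key}
Suppose that $r_i\geq4$ for $1\leq i\leq n-1$. For each $x\in M$, the subalgebra $\fk=\pi^{-1}(I_x^2)$ of $\fq$ is generated by $\fh=\cE\cap I_x^2$.
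\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:first}]
The action of $\ff$ on $\cM\times\R[n]$ factors through $\fq$, which is thus a contraction algebra. The elements of $\fq$ that vanish at $x$ are those of $\fk$. Let $\omega\in K^k(E)$. By (K2), $\omega$ descends to the enveloping algebra $U$ of $\fq$. By (K1), its value at $x$ vanishes on $\fh U$, which equals $\fk U$ by Lemma \ref{lemma:key}. So $\omega\in C^k(\fq)$, and Theorem \ref{thm:iso} shows that $\omega$ is in the image of $\hU$. The last statement follows from Proposition \ref{prop:tau}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:key}]
Let $\fp\subseteq\fk$ be the subalgebra generated by $\fh$. For $a\in\fp_l$, the operator $\ad a$ is a sum of $l$-fold compositions of operators $\ad h$ with $h\in\fh$. In particular,
\begin{equation}\label{eqn:pq}
[\fp,\fq]\subseteq[\fh,\fq].
\end{equation}

We first pass to germs at $x$. If $e\in\cE$ vanishes near $x$, choose $\chi$ vanishing near $x$ with $\chi e=e$. Then $[e',e]=[\chi e',e]$ in $\fq$ for all $e'\in\cE$. So the subalgebra generated by all such $e$ is an ideal contained in $\fp$. A relation $\sum\pair{e_i}{e_i'}=0$ that holds near $x$ holds globally after the $e_i$ are multiplied by a suitable bump function. The quotient by this ideal is therefore the algebra $\fq$ formed from germs. From now on all functions are germs, $I=I_x$, and $\fm=\fm_x$.

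Fix Darboux coordinates. A \emph{factor} is an element of $\fm$ or a coordinate of degree between $1$ and $n-1$. A \emph{monomial} of \emph{length} $l$ is a product of $l$ factors, and $v\mid m$ means that the coordinate $v$ is one of the factors of $m$. In degrees less than $n$, the monomials of length at least $l$ span $I^l$. If $z\in\fm$, then conditions involving $z^*$ are understood to be vacuous. For a coordinate $v$ of degree between $1$ and $n-1$, the Leibniz rule gives
\begin{equation}\label{eqn:factor}
\{m_1v^*,vm_2\}=\pm m_1m_2\qquad\text{if } |m_1|+|m_2|<n,\quad v^*\nmid m_1,\quad v\nmid m_2.
\end{equation}
(We allow $m_2=1$.) By fullness and \eqref{eqn:factor}, each factor $z$ has a lift $\tilde z\in\fq$, and so does the constant $1$. Hence $\fk_j$ has codimension $r_{n-j}$ in $\fq_j$ for $j<n$, codimension $r_0+1$ for $j=n$, and codimension $0$ for $j>n$. The rank hypothesis will be used only to choose a coordinate of given degree that avoids at most three others.

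We prove that $\fp_j=\fk_j$ by induction on $j$, the case $j=1$ being trivial. For $j=2$, write a monomial of degree $n-2$ and length at least $2$ as $\pm m_1m_2$, where $m_1$ is a factor of largest degree. Choose $v\neq m_1^*$ of degree $|m_1|+1$. Then \eqref{eqn:factor} shows that the monomial lies in $[\fh,\fh]$.

Now let $3\leq j\leq n+1$, and write $\equiv$ for congruence modulo $\fp_j$. In Steps 1--4, $y$ denotes a coordinate of degree $n-j+2$, and $z$ denotes a factor of degree $n-j+1$. By induction, an element $a$ of weight less than $j$ lies in $\fp$ as soon as $\pi(a)\in I^2$. For $e,e'\in\cE$, the Jacobi identity reads
\begin{equation}\label{eqn:jacobi}
[\{e,e'\},\tilde y]=[e,[e',\tilde y]]+[e',[e,\tilde y]].
\end{equation}
If $y\neq z^*$, then $\tilde z=\pm[zy^*,\tilde y]$ modulo $\fp_{j-1}$, by \eqref{eqn:factor}. So for $h\in\fh$,
\begin{equation}\label{eqn:move}
[h,\tilde z]\equiv\pm[\{h,zy^*\},\tilde y]\qquad\text{if } y\neq z^*\text{ and }\{h,y\}\in I^2.
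\end{equation}

\smallskip
\emph{Step 1. If $g\neq(y^*)^3$ is a monomial of degree $n-2$ and length at least $3$, then $[g,\tilde y]\equiv0$.}

By \eqref{eqn:jacobi}, it suffices to write $g=\pm\{h,h'\}$ with $h,h'\in\fh$ and $\{h,y\},\{h',y\}\in I^2$. We use \eqref{eqn:factor} with $g=\pm m_1m_2$ and $|v|=|m_1|+1$.

If $g$ has length at least $4$, let $m_1$ be the product of its two factors of highest degree, and choose $v$ with $v^*\nmid m_1$. Then $v\nmid m_2$ for degree reasons, and both $m_1v^*$ and $vm_2$ lie in $I^3$.

If $g$ has length $3$, let $m_1$ be a factor other than $y^*$, and choose $v\neq y,m_1^*$ with $v\nmid m_2$. This excludes at most three coordinates, because $|v|=|m_1^*|$ forces $|m_2|=(n-3)/2<|v|$. Then $\{m_1v^*,y\}=0$ and $vm_2\in I^3$.

\smallskip
\emph{Step 2. We compute $[h,\tilde z]$ for a monomial $h\in\fh$.}

We use \eqref{eqn:move} and the formula
\[
\{h,zy^*\}=\pm y^*\,\frac{\partial h}{\partial z^*}\pm z\,\frac{\partial h}{\partial y},
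\]
in which the first term is absent if $z\in\fm$. Each term is a multiple of a monomial of the same length as $h$. There are three cases.

(i) Suppose that $h$ has length at least $3$, so that $\{h,y\}\in I^2$ for every $y$. Choose $y\neq z^*$, requiring in addition, if the length is $3$, that $y^*$ occur at most once in $h$. Then neither monomial is $(y^*)^3$, so $[h,\tilde z]\equiv0$ by Step 1.

(ii) Suppose that $h=uu'$ has length $2$ and $z^*\nmid h$. Choose $y\notin\{u,u',u^*,u'^*,z^*\}$. This excludes at most three coordinates, because $|u'^*|=|u|+1$ and $|u^*|=|u'|+1$. Then $\{h,y\}=\{h,zy^*\}=0$, so $[h,\tilde z]\equiv0$.

(iii) Suppose that $h=uz^*$, where $u$ is a factor of degree $n-j$; this requires $j\leq n$. Choose $y\neq u^*,z^*$. For degree reasons also $y\neq u,z$. So $\{h,y\}=0$, and $[h,\tilde z]$ is congruent to a real multiple of $[uy^*,\tilde y]$. The same $y$ can be used for any two choices of $z$. Hence, for fixed $u$, the classes of the elements $[uz^*,\tilde z]$ span a space of dimension at most one. If $j=n$, then by (i) we may replace $u\in\fm$ by its linear part.

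Put $\fs=[\fh,\fq_{j-1}]$, which contains $\fp_j$. For $j\leq n$, the space $\fq_{j-1}$ is spanned by $\fp_{j-1}$ and the $\tilde z$. We conclude that $\dim\fs/\fp_j\leq r_{n-j}$.

\smallskip
\emph{Step 3. The case $3\leq j\leq n$.}

The space $\cE$ is spanned by $\fh$ and the $\xi^*$, where $\xi$ runs over the coordinates of degree $1$. Since $\fq_j=[\cE,\fq_{j-1}]$, it follows from \eqref{eqn:pq} that $\fq_j/\fs$ is spanned by the elements $[\xi^*,\tilde z]$. For $y\neq z^*,\xi^*$, equations \eqref{eqn:pq} and \eqref{eqn:jacobi} give
\[
[\xi^*,\tilde z]=\pm[\{\xi^*,zy^*\},\tilde y]\pmod{\fs}.
\]
This vanishes unless $z=\xi$, which requires $j=n$. In that case it is $\pm[y^*,\tilde y]$, and the same $y$ can be used for any two choices of $\xi$. So $\fq_j=\fs$ for $j<n$, and $\dim\fq_n/\fs\leq1$ for $j=n$. Together with Step 2, this shows that the codimension of $\fp_j$ is at most that of $\fk_j$. Hence $\fp_j=\fk_j$.

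\smallskip
\emph{Step 4. The case $j=n+1$.}

Now $|y|=1$ and $z\in\fm$. Let $\fq^\circ=\{a\in\fq_n:\pi(a)\in\fm\}$. By (i) and (ii), $[\fh,\fq^\circ]\equiv0$. Since $[\fh,\fq_{n-1}]\subseteq\fq^\circ$, it follows that
\[
[\xi^*,\fp_n]\subseteq[\fh,[\fh,\fq_{n-1}]]\equiv0.
\]
For $y\neq\xi$ we have $\{\xi^*,zy^*\}=0$ and $[\xi^*,\tilde y]\in\fq^\circ$, so \eqref{eqn:jacobi} gives
\[
[\xi^*,\tilde z]\equiv\pm[\xi^*,[zy^*,\tilde y]]=\mp[zy^*,[\xi^*,\tilde y]]\equiv0.
\]
Thus $[\cE,\fq^\circ]\equiv0$.

For every $y$, the space $\fq_n$ is spanned by $\fq^\circ$ and $[y^*,\tilde y]$. Let $e\in\cE$ be a monomial. If $y^*\neq e$, then $[e,\tilde y]\in\fq^\circ$, so
\[
[e,[y^*,\tilde y]]\equiv[\{e,y^*\},\tilde y].
\]
If $e$ has length at most $3$, we can also arrange that $y\nmid e$, and the right side vanishes. If $e$ is longer, then the right side lies in $\fp_j$ by Step 1, since $(y^*)^3$ has degree greater than $n-2$. Hence $\fq_{n+1}=\fp_{n+1}$.

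\smallskip
Finally, for $j>n+1$, induction and \eqref{eqn:pq} give
\[
\fq_j=[\cE,\fp_{j-1}]\subseteq[\fh,\fq_{j-1}]=[\fh,\fp_{j-1}]\subseteq\fp_j.\qedhere
\]
\end{proof}

\subsection{Examples}

The rank hypothesis in Theorem \ref{thm:first} cannot be omitted. Let $\cM=T^*[n]A[1]$, and write $e_i=X_i+\alpha_i$ with $X_i\in\Gamma(A)$ and $\alpha_i\in\Gamma(\bigwedge^{n-1}A^*)$. Then $E_0=\bigwedge^{n-1}A^*$ and $\pair{e_1}{e_2}=\iota_{X_1}\alpha_2+\iota_{X_2}\alpha_1$.

\begin{example}
Let $n=3$, and let $\nu$ be a nonzero section of the top exterior power of $A$. If $A$ has rank $3$, put
\[
\omega(e_1,e_2,e_3)=\nu(\alpha_1\wedge\iota_{X_3}\alpha_2).
\]
Its symmetrization in $e_1,e_2$ is $\nu(\iota_{X_3}(\alpha_1\wedge\alpha_2))=0$, and its symmetrization in $e_2,e_3$ is $\nu(\alpha_1\wedge\pair{e_2}{e_3})$. So $\omega\in K^3(E)$. The operator $[\ins_\alpha,[\ins_\beta,\ins_X]]$ annihilates the image of $\hU$, because $\{\alpha,\{\beta,X\}\}=0$. But it takes $\omega$ to $-\nu(\alpha\wedge\iota_X\beta)$, which is not always zero.

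If $A$ has rank $2$, put
\[
\omega(e_1,e_2,e_3,e_4)=\nu(\alpha_1)\,\alpha_3(X_2,X_4).
\]
The three symmetrizations are $\nu(\alpha_3)\pair{e_1}{e_2}(X_4)$, $\nu(\alpha_1)\pair{e_2}{e_3}(X_4)$ and $-\nu(\alpha_1)\pair{e_3}{e_4}(X_2)$, so $\omega\in K^4(E)$. Fourfold commutators annihilate the image of $\hU$, but $[\ins_\alpha,[\ins_X,[\ins_Y,\ins_\alpha]]]\omega=2\nu(\alpha)\alpha(Y,X)$.

Since $\cM$ is not full when $A$ has rank $1$, the conclusion of Theorem \ref{thm:first} holds for $T^*[3]A[1]$, with $A\neq0$, exactly when $A$ has rank at least $4$.
\end{example}

\begin{example}
Let $n\geq4$, and let $A$ have any rank $r\geq n-1$. For $2\leq j\leq n-2$ and a nonzero section $B$ of $\bigwedge^{n-j}A$, put
\[
\omega(e_1,\dots,e_j)=B(\iota_{X_j}\cdots\iota_{X_2}\alpha_1).
\]
Then $\omega\in K^j(E)$. It is tensorial and skew-symmetric in $e_2,\dots,e_j$, so it has symbols of all orders less than $j$. However, $\cO[t]^j=\Gamma(\bigwedge^jA^*)$, and the corresponding cochains do not depend on $\alpha_1$. So $\omega$ is not in the image of $\hU$. In particular, for $E=TM\oplus\bigwedge^{n-1}T^*M$, none of the symbols $\sigma_2,\dots,\sigma_{n-2}$ can be dropped from Definition \ref{dfn:symbols}.
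\end{example}

\subsection{The \v{S}evera-Roytenberg correspondence in degree $n$}

For any $\theta\in\cO^{n+1}$, define $\cbrack{e}{e'}_\theta=\{\{e,\theta\},e'\}=-\iota_{e'}\iota_e\theta$.

\begin{thm}\label{thm:sr}
The function $\theta$ is determined by $\cbrack{\cdot}{\cdot}_\theta$, and $\{\theta,\theta\}=0$ if and only if this bracket satisfies the Leibniz identity
\[
\cbrack{e_1}{\cbrack{e_2}{e_3}}=\cbrack{\cbrack{e_1}{e_2}}{e_3}+\cbrack{e_2}{\cbrack{e_1}{e_3}}.
\]
If $r_i\geq4$ for $1\leq i\leq n-1$, then an $\R$-bilinear bracket on $\Gamma(E)$ is of the form $\cbrack{\cdot}{\cdot}_\theta$ if and only if
\begin{enumerate}[(B1)]
\item $\cbrack{e_1}{e_2}+\cbrack{e_2}{e_1}=\cD\pair{e_1}{e_2}$ for some $\R$-linear map $\cD:\Gamma(N)\to\Gamma(E)$;
\item for each $e$, there is an $\R$-linear operator $L_e$ on $\Gamma(N)$ with
\[
L_e\pair{e_1}{e_2}=\pair{\cbrack{e}{e_1}}{e_2}+\pair{e_1}{\cbrack{e}{e_2}};
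\]
\item for each $e$, there is a vector field $\rho(e)$ on $M$ with
\[
\rho(e)\,\tau(e_1,\dots,e_n)=\sum_i\tau(e_1,\dots,\cbrack{e}{e_i},\dots,e_n).
\]
\end{enumerate}
Thus, in this range, symplectic homological vector fields on $\cM$ are in one-to-one correspondence with Leibniz brackets on $\Gamma(E)$ satisfying (B1)--(B3).
\end{thm}

\begin{proof}
The bracket determines $\Upsilon(\theta)$, and hence $\theta$. With $Q=\iota_\theta$, the Jacobi identity gives
\[
[\lie_{e_1},\lie_{e_2}]-\lie_{\cbrack{e_1}{e_2}_\theta}=[\iota_{e_2},[\lie_{e_1},Q]]=\tfrac12[\iota_{e_2},[\iota_{e_1},[Q,Q]]].
\]
Applying this to $e_3$, we see that the two sides of the Leibniz identity differ by $-\frac12\iota_{e_3}\iota_{e_2}\iota_{e_1}\{\theta,\theta\}$. By Theorem \ref{thm:main}, this vanishes identically if and only if $\{\theta,\theta\}=0$.

The bracket $\cbrack{\cdot}{\cdot}_\theta$ satisfies (B1)--(B3), with $\cD=Q$ and with $L_e$ and $\rho(e)$ the restrictions of $\lie_e$. Conversely, given (B1)--(B3), put
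\[
T(e_1,\dots,e_{n+1})=-\iota_{e_{n+1}}\cdots\iota_{e_3}\cbrack{e_1}{e_2}.
\]
Then $T$ satisfies (K1). It satisfies (K2) for $i=1$ by (B1), for $i=2$ by (B2), and for $i\geq3$ by the Jacobi identity. By Theorem \ref{thm:first}, $T=\hU(\theta+\phi t)$ for some $\theta\in\cO^{n+1}$ and $\phi\in\cO^1$. Since $\Upsilon$ is injective,
\[
\cbrack{e}{e'}=-\hi_{e'}\hi_e(\theta+\phi t)=\{\kappa_e,e'\}-\{e,\phi\}\,e',\qquad\text{where }\kappa_e=\{e,\theta\}-\phi e.
\]
As $\tau$ is $C^\infty(M)$-multilinear, (B3) becomes
\[
\rho(e)f=\{\kappa_e,f\}-n\{e,\phi\}f
\]
for all $f$ in the span of the values of $\tau$. This span contains a function equal to $1$ near any given point. So $\{e,\phi\}=0$ for all $e$, and $\phi=0$.
\end{proof}

\section{Characteristic classes}\label{sec:classes}

We end with a remark on the application made of the Cartan formula in \cite{cm}. Let $E$ be a Courant algebroid. A linear connection on $E$ induces an $E$-connection $\nabla^E$ on $E$ that preserves $\pair{\cdot}{\cdot}$ \cite[Proposition 3.12]{cm}. Let $\nabla^{E,g}$ be its adjoint with respect to a positive definite metric $g$, and let $\nabla_t$ be a path from $\nabla^E$ to $\nabla^{E,g}$, with curvature $F_t$. For odd $k$, the cochain
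\[
k\int_0^1\tr\big(\dot\nabla_t\smile F_t^{k-1}\big)\,dt
\]
is closed, and its class in $H^{2k-1}(E)$ is independent of all choices \cite[Proposition 5.2 and Theorem 5.9]{cm}. These are the secondary characteristic classes of $E$. In \cite[Remark 4.4]{cm} they are expected to detect the absence of an invariant positive definite metric. They cannot do so.

\begin{prop}
The secondary characteristic classes of every Courant algebroid vanish.
\end{prop}

\begin{proof}
Choose an orthogonal decomposition $E=E_+\oplus E_-$ into a positive and a negative definite subbundle. Let $G=\pm1$ on $E_\pm$, and take $g=\pair{G\,\cdot}{\cdot}$. Then $\nabla^{E,g}=G\nabla^EG$, which preserves $\pair{\cdot}{\cdot}$ because $G$ is orthogonal. So every connection on the straight line from $\nabla^E$ to $\nabla^{E,g}$ preserves $\pair{\cdot}{\cdot}$, and $\dot\nabla_t$ and $F_t$ are skew-adjoint. As in the proof of \cite[Theorem 5.9]{cm}, taking adjoints multiplies the integrand by $(-1)^k$. It therefore vanishes for odd $k$.
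\end{proof}

\end{document}
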